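\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremaa}{Theorem A$'$}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollarya}{Corollary A$'$}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathscr F}
\newcommand{\m}{\mathfrak m}
\newcommand{\fH}{\mathfrak H}
\newcommand{\lb}{\underline{\mathrm b}}
\newcommand{\ub}{\overline{\mathrm b}}
\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
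\DeclareMathOperator{\length}{length}

\begin{document}
\title[Formal norms and the $\mu$-invariant change]{Formal norms and the change of $\mu$-invariants of abelian varieties in degree $p$ extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan, Trihan and Tsoi proved three theorems on the behaviour of an ordinary abelian variety over a $\Z_p^d$-extension of global fields under a cyclic base change of degree $p$. We give short proofs of all three. Their bounds at a supersingular place follow from one expansion of the norm on the formal group, which in fact gives the order of the local cohomology group up to a factor $p^2$. Their inequalities for $\mu$-invariants follow by localizing the Iwasawa algebra at $(p)$, with no estimate for the growth of Selmer groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a global field and $p$ a prime, equal to the characteristic if $K$ is a function field. Let $A/K$ be an ordinary abelian variety. Let $L/K$ be a $\Z_p^d$-extension, $d\geq1$, with finitely many ramified places, at each of which $A$ has ordinary (that is, good ordinary or multiplicative) reduction. Let $K'/K$ be cyclic of degree $p$ and disjoint from $L$. Put
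$$L'=LK',\qquad \Gamma=\Gal(L/K)=\Gal(L'/K'),\qquad G=\Gal(K'/K)=\Gal(L'/L),$$
and $\Lambda=\Z_p[[\Gamma]]$. The Pontryagin duals $X_L$, $X_{L'}$ of $\Sel_{p^\infty}(A/L)$, $\Sel_{p^\infty}(A/L')$ are finitely generated over $\Lambda$ (Lemma \ref{l:fg}). Their $\mu$-invariants are written $\mu_{L/K}$, $\mu_{L'/K'}$, with the value $\infty$ for a non-torsion module.

Tan, Trihan and Tsoi \cite{ttt} compare these invariants by means of local cohomology groups. Their main results are Theorems A, B and C below. The purpose of this article is to prove all three more simply, without using any result of \cite{ttt}.

\subsection{The $\mu$-invariants}
That the vanishing of $\mu$ persists in $p$-extensions was shown by Hachimori and Matsuno \cite{hm99} for elliptic curves over cyclotomic towers, and by Lai, Longhi, Suzuki, Tan and Trihan \cite{lst21} over the constant $\Z_p$-extension of a function field. Kataoka \cite{kat} treats such results through Selmer complexes. The theorems of \cite{ttt} also cover positive $\mu$, and they show that a supersingular place ramified in $K'/K$ can force $\mu$ to grow. We know of no proofs of them other than the original ones. We start with the local question.

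\subsection{The supersingular case}\label{su:special}
Suppose that $K$ has characteristic $p$, that $A$ is an elliptic curve with good supersingular reduction at $v$, and that $K'_{v'}/K_v$ is ramified. Choose a non-zero geometric $p$-torsion point $(x_0,y_0)$ on a minimal Weierstrass model. Define positive integers $\lambda_v$ and $n_v$ by
$$\ord_v\mathrm{Disc}(K'_{v'}/K_v)=(p-1)(\lambda_v+1),\qquad n_v=p(p-1)\ord_v(x_0/y_0).$$
Thus $\lambda_v$ is the ramification break, which is prime to $p$ by Artin--Schreier theory.

We recall the constants of \cite{ttt}. The separable $p$-torsion points of the Frobenius twist $A^{(p)}$ generate an extension $k_w/K_v$ of degree dividing $p-1$. Let $e$ be its ramification index, and put $\lambda_w=e\lambda_v$, $s=en_v/(p-1)\in\Z$, and
$$\natural=ps,\qquad
\flat=\max\Big(1,\Big\lceil\natural-\tfrac{(p-1)\lambda_w}{p}\Big\rceil\Big),\qquad
\sharp=\min\Big(p\natural,\Big\lceil\natural+\tfrac{(p-1)\lambda_w}{p}\Big\rceil\Big).$$
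Let $\omega(m)$ be the number of integers in $[m/p,m)$ congruent to $s$ modulo $e$; this is the number written $\varphi_m+\diamondsuit_m$ in \cite{ttt}. Set
$$\lb_v=\omega(\natural)-\omega(\flat),\qquad \ub_v=\omega(\sharp)-\omega(\flat).$$
Let $\epsilon=1$ if $\lambda_w\geq p\natural$ and $k_w=K_v$, and let $\epsilon=0$ otherwise.

\begin{theorema}
In this situation,
$$[\F_v:\F_p]\cdot\ub_v+\epsilon\ \geq\ \log_p|\coh^1(G_v,A(K'_{v'}))|\ \geq\ [\F_v:\F_p]\cdot\lb_v,$$
and $n_v\geq\lb_v\geq0$. Moreover:
\begin{enumerate}
\item[(i)] $\flat=1$ implies $\lb_v=n_v$;
\item[(ii)] $\lambda_v=1$ is equivalent to $\ub_v=0$;
\item[(iii)] $\lambda_w\geq p\natural$ implies $\ub_v=pn_v$.
\end{enumerate}
\end{theorema}

We deduce this from a sharper statement. For real $x\geq0$, let
$$\theta(x)=\lceil x\rceil-\lceil x/p\rceil,$$
the number of integers prime to $p$ in the open interval $(0,x)$. Put
$$u_v=\min\Big(\frac{\lambda_v}{p+1},\frac{n_v}{p-1}\Big),\qquad b_v=\theta(pu_v).$$

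\begin{theoremaa}
In the same situation,
$$\log_p|\coh^1(G_v,A(K'_{v'}))|=[\F_v:\F_p]\cdot b_v+\kappa,$$
where $\kappa\in\{0,1,2\}$, and $\kappa=0$ unless $u_v$ is an integer.
\end{theoremaa}

Both theorems are local: only the curve $A/K_v$ and the extension $K'_{v'}/K_v$ enter. The proof of Theorem A in \cite{ttt} rests on the flat cohomology of the kernels of Frobenius and Verschiebung, as computed in \cite{tan21}, on local class field theory, and on the Galois module structure of the unit groups of $k_w$. We use instead that the norm on the formal group is, up to smaller terms, the trace plus the Verschiebung of the field norm.

This expansion is due to Hazewinkel \cite{haz74} and is modelled on the case of $\mathbb G_m$ in \cite[V, \S3]{ser79}. Brau \cite[\S3]{brau} applied it over $p$-adic fields. He showed that in height at least $2$ the norm is onto exactly when the break is $1$, and he bounded its cokernel otherwise. Our additional step is to locate the level at which the two terms exchange dominance, and to count on either side of it.

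\subsection{The $\delta$-invariant}
Return to the general setting. Let $K^{(n)}$, $K'^{(n)}$ be the $n$-th layers of $L/K$, $L'/K'$. For a place $v$ of $K$, put
$$\fH_v^{(n)}=\bigoplus_{w\mid v}\coh^1(G_w,A(K'^{(n)}_{w'})),\qquad \fH_v=\varinjlim_n\fH_v^{(n)},$$
where $w$ runs over places of $K^{(n)}$ and $w'$ is a place above $w$.

\begin{theoremb}
For every $v$, the $\Lambda$-module $\fH_v^\vee$ is finitely generated and torsion. If $\delta_v$ is its $(p)$-rank, then
$$\log_p|\fH_v^{(n)}|=p^{nd}\cdot\delta_v+\mathrm O(p^{n(d-1)}).$$
\end{theoremb}

Our proof keeps the division into cases of \cite{ttt}. We work over the decomposition group $\Gamma_v$, so the only counting needed is over $\F_p[[T]]$. Theorem A$'$ then turns the estimate of \cite[Corollary A]{ttt} into a formula.

\begin{corollarya}
In the situation of \S\ref{su:special}, if $\Gamma_v\neq0$, then $\delta_v=[\F_v:\F_p]\cdot b_v$.
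\end{corollarya}
\begin{proof}
As $L/K$ is unramified at $v$, the invariants $\lambda_v$, $n_v$ do not change along the tower. There are $\mathrm O(p^{n(d-1)})$ places of $K^{(n)}$ above $v$, and their residue degrees over $v$ add up to $p^{nd}$. Sum Theorem A$'$ over these places.
\end{proof}

For almost all $v$, every $\fH_v^{(n)}$ vanishes, by (L) below. We put $\delta=\sum_v\delta_v$.

\subsection{The change of $\mu$-invariants}
Let $m_L$, $m_{L'}$ and $\dag$ be the $(p)$-ranks of $X_L$, of $X_{L'}$ and of the dual of $\Sel_{p^\infty}(A/L')^G$.

\begin{theoremc}
We have
$$\delta+m_L\geq\dag\geq m_L,\qquad (p-1)\dag+m_L\geq m_{L'}\geq\dag,$$
and
$$\mu_{L'/K'}\geq\mu_{L/K}+\dag.$$
If $\mu_{L'/K'}$ is finite, then also $\dag\geq\delta$.
\end{theoremc}

In \cite{ttt}, control theorems express each invariant as the leading coefficient in the growth of a sequence of finite groups, and these groups are then compared. We use the same two global duality theorems, but count nothing at finite level. Each error term is killed by one element of $\Lambda\smallsetminus p\Lambda$ independent of $n$. This property survives the direct limit, so the error terms vanish on localizing at $(p)$. What remains is linear algebra over a discrete valuation ring. Killing torsion points by a characteristic polynomial, and carrying annihilators across the Cassels--Tate pairing, are devices found in \cite{lltt18}.

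\subsection{Notations and standard results}
The ring $R=\Lambda_{(p)}$ is a discrete valuation ring with uniformizer $p$. For a finitely generated $\Lambda$-module $Z$, the $\mu$-invariant is the length of $Z\otimes_\Lambda R$, and the $(p)$-rank is the dimension of $Z\otimes_\Lambda R/pR$ over $R/pR$.

We write $g=\dim A$ and $A^t$ for the dual abelian variety. We abbreviate $\coh^i(\Gal(M/F),A(M))$ to $\coh^i(M/F,A)$. Cohomology of a field with coefficients in $A_{p^\infty}$ is flat cohomology. For a global field $E$, the group $\Sel_{p^\infty}(A/E)$ is cofinitely generated over $\Z_p$. Its divisible part is denoted by $\Sel_{\rm div}(A/E)$ and the finite quotient by $\overline{\Sel}(A/E)$.

We use four standard results. In the first two, $F$ is a non-archimedean local field. In the last two, $E$ is a global field.
\begin{enumerate}
\item[(T)] For $M/F$ finite Galois, $\coh^1(M/F,A)$ is dual to $A^t(F)/\Nm_{M/F}A^t(M)$. See \cite[I.3.4, III.7.8]{mil86} and \cite[Corollary 2.3.3]{tan10}.
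\item[(L)] Let $\Pi$ be the geometric component group of the N\'eron model of $A/F$. For $M/F$ finite unramified and $i=1,2$, reduction identifies $\coh^i(M/F,A)$ with the cohomology of the group of components rational over the residue field of $M$ (\cite[I.3.8]{mil86} and its proof). As $M/F$ is cyclic, this is a subquotient of $\Pi$. Hence, for any unramified $M/F$, the order and the number of generators of $\coh^i(M/F,A)$ are at most those of $\Pi$.
\item[(CT1)] The cokernel of $\coh^1(E,A)\to\bigoplus_w\coh^1(E_w,A)$ on $p$-primary parts is canonically dual to $\varprojlim_k\Sel^{(p^k)}(A^t/E)$, where $\Sel^{(p^k)}(A^t/E)\subset\coh^1(E,A^t_{p^k})$ is the usual Selmer group \cite[Main Theorem]{got07}.
\item[(CT2)] The Cassels--Tate pairing is a perfect, Galois equivariant pairing between $\overline{\Sel}(A/E)$ and $\overline{\Sel}(A^t/E)$, under which restriction and corestriction are adjoint. See \cite[I.6.13, II.5.7, III.9.5]{mil86} and \cite[\S4.2]{lltt18}.
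\end{enumerate}

\section{Theorem A}
In this section we write $F'/F$ for $K'_{v'}/K_v$ and drop the subscript $v$. Let $\m\subset\cO$ and $\m'\subset\cO'$ be the maximal ideals and rings of integers. We regard the common residue field $\F_q$ as a subfield of $\cO$.

\subsection{The formal norm}
Let $\sF$ be the formal group of $A$, and let $\cN:\sF(\m')\to\sF(\m)$ be its norm map. The reduction of $A$ has no point of order $p$. Hence (T) gives
\begin{equation}\label{e:coker}
|\coh^1(G,A(F'))|=|\coker\cN|.
\end{equation}
Let $\Tr$ and $\Nm$ denote the field trace and norm of $F'/F$.

\begin{lemma}\label{l:norm}
There is $V\in\cO[[T]]$ such that, for all $x\in\m'$,
\begin{equation}\label{e:norm}
\cN(x)\equiv\Tr(x)+V(\Nm x)\pmod{\Tr(x^2\cO')}.
\end{equation}
Up to a unit of $\cO[[T]]$, it equals $T\prod_z(T-z)$, where $z$ runs over $p-1$ distinct elements of valuation $n/(p-1)$.
\end{lemma}
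\begin{proof}
The formal sum of $p$ variables is invariant under their cyclic permutation. A monomial is either a power of $X_1\cdots X_p$ or has an orbit of size $p$. Therefore
$$X_1+_\sF\cdots+_\sF X_p=V(X_1\cdots X_p)+\sum_{\text{cyclic}}\big(X_1+Q(X_1,\dots,X_p)\big),$$
where $Q$ has no terms of degree less than $2$. Substituting the conjugates of $x$ gives \eqref{e:norm}.

Setting all the $X_j$ equal to $X$ gives $[p](X)=V(X^p)$, because $p=0$ in $\cO$. The reduction of $\sF$ has height $2$, so $V$ has Weierstrass degree $p$. Its zeros are the $p$-th powers of the parameters of the $p$ geometric points of $A_p$. The non-zero parameters all have the valuation of $-x_0/y_0$, since $[j]$ is an automorphism of $\sF$ for $p\nmid j$. Now apply Weierstrass preparation.
\end{proof}

In particular $n=\ord V'(0)$ is a positive integer. The $z$ are simple roots, hence lie in $k_w$, so $s$ is an integer too.

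\subsection{The proof of Theorem A$'$}\label{su:aa}
For real $i>0$, put
$$\alpha(i)=\min(pi,\,i+n),\qquad \beta(i)=\frac{i+(p-1)\lambda}{p}.$$
For an integer $i\geq1$, Lemma \ref{l:norm} and \cite[V, \S3, Lemma 4]{ser79} give
$$V(\Nm\m'^i)\subset\m^{\alpha(i)},\qquad \Tr(\m'^i)=\m^{\lceil\beta(i)\rceil}.$$
For $x\in\m'^i$, the error in \eqref{e:norm} has valuation at least $\beta(2i)>\beta(i)$.

The functions $\alpha$, $\beta$ and $\alpha-\beta$ are strictly increasing. Put
$$I=\lambda-pu,\qquad J=\lambda-u.$$
The definition of $u$ gives $u=\min(I,\frac n{p-1})$, and hence $\alpha(I)=I+(p-1)u=J=\beta(I)$. So the trace dominates above the level $I$, and $V$ dominates below it.

\subsubsection{Above $I$}
We claim that
$$\cN\big(\sF(\m'^{\lfloor I\rfloor+1})\big)=\sF(\m^{\lfloor J\rfloor+1}).$$
The inclusion $\subset$ holds because $\alpha(i),\beta(i)>J$ for $i>I$. Conversely, let $j>J$ be an integer and put $i=pj-(p-1)\lambda$. Then $i>I$ and $\alpha(i)>\beta(i)=j$. Thus $\cN\equiv\Tr\pmod{\m^{j+1}}$ on $\m'^i$, and $\cN$ maps $\m'^i$ onto $\m^j/\m^{j+1}$. The claim follows by successive approximation.

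Consequently $\cN$ has the same cokernel as the induced map of finite groups
$$\overline\cN:\sF(\m')/\sF(\m'^{\lfloor I\rfloor+1})\longrightarrow\sF(\m)/\sF(\m^{\lfloor J\rfloor+1}).$$
These have orders $q^{\lfloor I\rfloor}$ and $q^{\lfloor J\rfloor}$, and $\lfloor J\rfloor-\lfloor I\rfloor=\lceil pu\rceil-\lceil u\rceil=b$. By \eqref{e:coker},
\begin{equation}\label{e:exact}
|\coh^1(G,A(F'))|=q^{b}\cdot|\ker\overline\cN|.
\end{equation}

\subsubsection{Up to $I$}
For an integer $1\leq i\leq I$ we have $\alpha(i)\leq\beta(i)\leq J$. So $\cN$ induces homomorphisms
$$\cN_i:\m'^i/\m'^{i+1}\longrightarrow\m^{\alpha(i)}/\m^{\alpha(i)+1},$$
and filtering $\ker\overline\cN$ by valuation gives $|\ker\overline\cN|\leq\prod_i|\ker\cN_i|$.

Use a prime element $\pi'$ of $F'$ and $\pi=\Nm\pi'$ to identify the source and target of $\cN_i$ with $\F_q$. By \eqref{e:norm},
$$\cN_i(c)=a_ic+P_i(c^p),$$
where $a_i=0$ for $i<I$, and $P_i(c)$ is the residue of $V(c\pi^i)/\pi^{\alpha(i)}$. By the factorization of $V$, the polynomial $P_i(c)$ is a non-zero multiple of $c^p$ if $i<\frac n{p-1}$, a non-zero multiple of $c$ if $i>\frac n{p-1}$, and of degree $p$ if $i=\frac n{p-1}$. In the last case $i=u$.

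Thus $\cN_i$ is injective for $i\notin\{u,I\}$. As the denominator of $u$ is prime to $p$, either both $u$ and $I$ are integers or neither is. Suppose both are. If $u=I$, then $\cN_u$ is a polynomial of degree $p^2$. If $u<I$, then $\cN_u(c)=P_u(c^p)$ has at most $p$ zeros, and $\cN_I$ has degree $p$. Writing $\eta\in\{0,1,2\}$ for the number of integers in the set $\{u,I\}$, we obtain
\begin{equation}\label{e:kernel}
|\ker\overline\cN|\leq\min(p^2,q^{\eta}).
\end{equation}
Together with \eqref{e:exact}, this proves Theorem A$'$.\qed

\subsection{The proof of Theorem A}
It remains to compare constants. Put $x=(p-1)\lambda/p$, which is not an integer, and $t=\theta(x)$. Note that $\theta(\frac{pn}{p-1})=n$ and $\theta(pn)=(p-1)n$.

\begin{lemma}\label{l:const}
We have $\lb=\min(t,n)$ and $\ub=\min(t,n)+\min(t,(p-1)n)$.
\end{lemma}
\begin{proof}
Since $p\equiv1\pmod e$, multiplication by $p$ preserves the class of $s$ modulo $e$. So $\omega(m)$ is also the number of integers $j\in[1,m)$ with $j\equiv s\pmod e$ and $p\nmid j$. These have the form $j=\natural+ei$ with $p\nmid i$. For such $j$, the condition $\flat\leq j<\natural$ means $0<-i<\min(x,\frac{pn}{p-1})$, and the condition $\natural\leq j<\sharp$ means $0<i<\min(x,pn)$.
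\end{proof}

This gives $n\geq\lb\geq0$. If $\flat=1$, the first condition in the proof is just $0<-i<\frac{pn}{p-1}$, whence (i). Assertion (ii) holds because $t=0$ exactly when $x<1$, that is, when $\lambda=1$. The hypothesis of (iii) says $x\geq pn$, so that $t\geq(p-1)n$ and $\ub=pn$.

The lower bound follows from \eqref{e:exact}, since $\frac{p\lambda}{p+1}>x$ and therefore
$$b=\min\big(\theta(\tfrac{p\lambda}{p+1}),\,n\big)\geq\min(t,n).$$

For the upper bound, first let $(p,n,\eta)=(2,1,2)$. Then $u=b=1$ and $\lambda\geq5$, so $\ub=2$ and $\epsilon=1$. The order in \eqref{e:exact} is at most $4q\leq2q^2$, as required. In all other cases, \eqref{e:exact}, \eqref{e:kernel} and the next lemma complete the proof of Theorem A.

\begin{lemma}
If $(p,n,\eta)\neq(2,1,2)$, then $b+\eta\leq\ub$.
\end{lemma}
\begin{proof}
If $t>n$, this follows from $b\leq n$ and $\eta\leq\min(t,(p-1)n)$. Suppose $t\leq n$, so that $\ub=2t$. Put $i=\lfloor I\rfloor$. Then $\lfloor J\rfloor=\lfloor\beta(i)\rfloor\leq\lfloor x\rfloor+\lceil i/p\rceil$. At least half of $1,\dots,\lfloor x\rfloor$ are prime to $p$, so
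$$b\leq\lfloor x\rfloor-\theta(i)\leq2t-\theta(i).$$
We are done unless $\theta(i)<\eta$. In that case $u\leq I$ are positive integers, and $p\nmid I$ since $p\nmid\lambda$. If $\eta=1$, then $u=I=1$. If $\eta=2$, then $u<I$, and either $I=2$ or $(p,I)=(2,3)$. So $u=1$ or $(p,u,\lambda)=(2,2,7)$. If $u=1$, then $\lambda\geq p+1$ and $t\geq p-1=b\geq\eta$, the last inequality by the hypothesis of the lemma. If $(p,u,\lambda)=(2,2,7)$, then $t=b=\eta=2$.
\end{proof}

\section{Local cohomology}

\subsection{Two finiteness statements}
Let $F$ be a local field, $A/F$ an abelian variety, and $M/F$ a finite Galois extension.

\begin{lemma}\label{l:finite}
The group $\coh^1(M/F,A)$ is finite.
\end{lemma}
\begin{proof}
Let $F$ be non-archimedean. The norm $A^t(M)\to A^t(F)$ is an $F$-analytic homomorphism. Its differential is the trace on Lie algebras, which is onto. So its image is open in the compact group $A^t(F)$, and (T) applies. For $F=\mathbb R$, the group is a quotient of the finite group $\coh^1(\mathbb R,A_2)$, or is zero.
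\end{proof}

The next lemma goes back to Mazur \cite[\S4]{maz} and Tan \cite{tan10}. As Lubin and Rosen \cite{lr78} do, we prove it over the completed maximal unramified extension.

\begin{lemma}\label{l:ord}
Suppose $F$ has residue characteristic $p$ and $A$ has ordinary reduction. If $\Gal(M/F)$ is an abelian $p$-group with $r$ generators, then $\coh^1(M/F,A)$ is generated by $(r+2)g$ elements.
\end{lemma}
\begin{proof}
Let $\breve F$, $\breve M$ be the completions of the maximal unramified extensions $F^{\rm un}$, $M^{\rm un}$. The inertia group $\Psi=\Gal(\breve M/\breve F)$ is generated by $r$ elements. A torsor with a point over $\breve F$ has a point over the henselian field $F^{\rm un}$ \cite[I.3.10]{mil86}. So the kernel of $\coh^1(M/F,A)\to\coh^1(\Psi,A(\breve M))$ lies in $\coh^1(F^{\rm un}/F,A)$. By (L), this kernel is generated by $g$ elements, since $\Pi$ is a quotient of $\Z^g$.

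For multiplicative reduction, $A(\breve M)=(\breve M^*)^g/Y$, where $Y\simeq\Z^g$ is fixed by $\Psi$. Hilbert's Theorem 90 embeds $\coh^1(\Psi,A(\breve M))$ into $\coh^2(\Psi,Y)=\Hom(\Psi,\Q/\Z)^g$, which is generated by $rg$ elements.

For good ordinary reduction, the formal group becomes $\hat{\mathbb G}_m^g$ over the integers of $\breve F$. With $U_1$ the group of principal units of $\breve M$, we get an exact sequence
$$0\to U_1^g\to A(\breve M)\to\bar A(\bar\F_p)\to0.$$
The group $\coh^1(\Psi,U_1)$ is a direct summand of $\coh^1(\Psi,\cO_{\breve M}^*)$, which is cyclic by Hilbert's Theorem 90. Also $\coh^1(\Psi,\bar A(\bar\F_p))=\Hom(\Psi,\Q_p/\Z_p)^g$. Hence $\coh^1(\Psi,A(\breve M))$ is generated by $(r+1)g$ elements.
\end{proof}

\subsection{The proof of Theorem B}
Fix a place of $L'$ above $v$. Let $F_n$, $F_n'$ be the completions of $K^{(n)}$, $K'^{(n)}$ at it, with unions $F_\infty$, $F_\infty'$. Put
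$$h_n=\coh^1(F_n'/F_n,A),\qquad h=\varinjlim_n h_n,\qquad \Omega_v=\F_p[[\Gamma_v]].$$
The groups $h_n$ are killed by $p$, and they are finite by Lemma \ref{l:finite}.

The module $\fH_v^{(n)}$ consists of the $\Gamma_v$-equivariant maps $\Gamma/\Gamma^{p^n}\to h_n$. So $\fH_v$ consists of the continuous $\Gamma_v$-equivariant maps $\Gamma\to h$, and
$$\fH_v^\vee=\F_p[[\Gamma]]\,\widehat\otimes_{\Omega_v}h^\vee,\qquad
\log_p|\fH_v^{(n)}|=\frac{p^{nd}}{[F_n:F_0]}\log_p|h_n|.$$
If $\Gamma_v=0$, then $h=h_n=h_0$, and the theorem holds with $\delta_v=\log_p|h_0|$. If $\Gamma_v\neq0$, then $p^n/[F_n:F_0]$ is bounded. It then suffices to show that $h^\vee$ is finitely generated over $\Omega_v$, and that its rank, which equals $\delta_v$, satisfies
\begin{equation}\label{e:local}
\log_p|h_n|=\delta_v\cdot[F_n:F_0]+\mathrm O(1).
\end{equation}

If $v$ ramifies in $L$, it has residue characteristic $p$, and Lemma \ref{l:ord} gives $|h_n|\leq p^{3g}$. So $h$ is finite and \eqref{e:local} holds with $\delta_v=0$.

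Otherwise $F_\infty/F_0$ is the unramified $\Z_p$-extension, and $\Omega_v=\F_p[[T]]$. Put $\Delta_n=\Gal(F_\infty/F_n)$ and consider the diagram with exact rows
$$\xymatrix{0\ar[r]&h_n\ar[r]\ar[d]&\coh^1(F_n,A)\ar[r]\ar[d]&\coh^1(F_n',A)\ar[d]\\
0\ar[r]&h^{\Delta_n}\ar[r]&\coh^1(F_\infty,A)^{\Delta_n}\ar[r]&\coh^1(F_\infty',A).}$$
Geometric component groups do not change in unramified extensions. By inflation-restriction and (L), the kernel and cokernel of the middle arrow, and the kernel of the right arrow, have bounded orders. Hence so do the kernel and cokernel of $h_n\to h^{\Delta_n}$. The dual of $h^{\Delta_n}$ is $h^\vee/T^{[F_n:F_0]}h^\vee$. The case $n=0$ and Nakayama's lemma show that $h^\vee$ is finitely generated. It is therefore the sum of a free $\F_p[[T]]$-module and a finite one, and \eqref{e:local} follows.\qed

\section{Theorem C}

\subsection{Localization at $(p)$}
For completeness, we first recall the usual proof that the invariants are defined (cf.\ \cite{tan10}).

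\begin{lemma}\label{l:fg}
The modules $X_L$ and $X_{L'}$ are finitely generated over $\Lambda$.
\end{lemma}
\begin{proof}
The two towers satisfy the same hypotheses, so we treat $L/K$. Let $\Sigma\subset\coh^1(K,A_{p^\infty})$ be the preimage of $\Sel_{p^\infty}(A/L)$. Then $\Sigma/\Sel_{p^\infty}(A/K)$ embeds in $\bigoplus_v\coh^1(LK_v/K_v,A)$, which is cofinitely generated over $\Z_p$ by (L) and Lemma \ref{l:ord}. The cokernel of $\Sigma\to\Sel_{p^\infty}(A/L)^\Gamma$ embeds in $\coh^2(\Gamma,A_{p^\infty}(L))$, which is also cofinitely generated. Hence so is $\Sel_{p^\infty}(A/L)^\Gamma$, and Nakayama's lemma applies.
\end{proof}

For a discrete $p$-primary $\Lambda$-module $M$, put $M^*=M^\vee\otimes_\Lambda R$. This is an exact contravariant functor. Call a family of $\Lambda$-modules \emph{small} if a single element of $\Lambda\smallsetminus p\Lambda$ kills all its members. Subquotients and extensions of small families are small. So are their Pontryagin duals, because the involution $\gamma\mapsto\gamma^{-1}$ preserves $p\Lambda$. Clearly,
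\begin{equation}\label{e:small}
(\varinjlim M_n)^*=0\quad\text{for every small direct system }(M_n).
\end{equation}

\begin{lemma}\label{l:res}
Let $B/K$ be an abelian variety, and let $E\subset E'$ vary over the intermediate fields of $L'/K$. The groups $B_{p^\infty}(E)$, and the kernels and cokernels of the restriction maps
$$\coh^1(E,B_{p^\infty})\longrightarrow\coh^1(E',B_{p^\infty})^{\Gal(E'/E)},$$
form a small family.
\end{lemma}
\begin{proof}
Choose $\gamma\in\Gamma\smallsetminus\Gamma^p$. The group $B_{p^\infty}(L')$ is cofinitely generated over $\Z_p$. By the Cayley--Hamilton theorem it is killed by $P(\gamma)$ for a monic polynomial $P$ over $\Z_p$, and $P(\gamma)\notin p\Lambda$. Since $L'/K$ is abelian, $\gamma$ acts on $\coh^i(\Gal(E'/E),B_{p^\infty}(E'))$ through the coefficients. So $P(\gamma)$ kills all these groups, and the Hochschild--Serre spectral sequence gives the result.
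\end{proof}

\subsection{The $\dag$-invariant}
Put $S_n=\Sel_{p^\infty}(A/K^{(n)})$, $S_n'=\Sel_{p^\infty}(A/K'^{(n)})$ and $\fH_n=\bigoplus_v\fH_v^{(n)}$. Define the finitely generated $R$-modules
$$X=(\varinjlim S_n)^*,\qquad X'=(\varinjlim S_n')^*,\qquad H=(\varinjlim\fH_n)^*\simeq(R/pR)^\delta.$$
Then $m_L$, $m_{L'}$ and $\dag$ are the dimensions of $X/pX$, $X'/pX'$ and $X'_G/pX'_G$, where $X'_G$ denotes the coinvariants.

Let $\tilde S_n\subset\coh^1(K^{(n)},A_{p^\infty})$ be the preimage of $S_n'$. Equivalently, $\tilde S_n$ consists of the classes whose image in $\bigoplus_w\coh^1(K_w^{(n)},A)$ lies in $\fH_n$. So we have an exact sequence
$$0\longrightarrow S_n\longrightarrow\tilde S_n\overset{\ell_n}\longrightarrow\fH_n.$$
By Lemma \ref{l:res}, the kernels and cokernels of the maps $\tilde S_n\to(S_n')^G$ are small. By \eqref{e:small}, we obtain an exact sequence
\begin{equation}\label{e:main}
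H\overset{\ell^*}\longrightarrow X'_G\longrightarrow X\longrightarrow0.
\end{equation}
Reducing it modulo $p$ gives $\delta+m_L\geq\dag\geq m_L$.

The corestrictions $\mathrm{cor}_n:S_n'\to S_n$ commute with the transition maps, since $K'$ and $L$ are disjoint. They induce $\mathrm{cor}^*:X\to X'$. Its composite with the surjection $X'\to X$ is $\Nm_G=\sum_{\sigma\in G}\sigma$. Hence
\begin{equation}\label{e:cor}
\mathrm{cor}^*(X)=\Nm_GX'.
\end{equation}

Let $\tau$ generate $G$, and filter $W=X'/pX'$ by the subspaces $(\tau-1)^jW$, $0\leq j\leq p$. The first of the $p$ graded pieces is $W_G$, of dimension $\dag$, and the others are quotients of it. The last is $(\tau-1)^{p-1}W=\Nm_GW$, which is a quotient of $X/pX$ by \eqref{e:cor}. Therefore $(p-1)\dag+m_L\geq m_{L'}\geq\dag$.

\subsection{The proof}
The two remaining assertions are trivial if $\mu_{L'/K'}=\infty$. So assume that $X_{L'}$ is torsion, that is, that $X'$ has finite length.

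\begin{lemma}\label{l:div}
The groups $\Sel_{\rm div}(B/E)$, for $B\in\{A,A^t\}$ and $E\in\{K^{(n)},K'^{(n)}\}$, $n\geq0$, form a small family.
\end{lemma}
\begin{proof}
Some $p^af$ with $f\notin p\Lambda$ kills $\Sel_{p^\infty}(A/L')$. Then $f$ kills every divisible subgroup of it. So $f\cdot\Sel_{\rm div}(A/E)$ lies in the kernel of restriction to $L'$, and these kernels are small by Lemma \ref{l:res}. A $K$-isogeny $A\to A^t$ is invertible up to a non-zero integer, so it maps $\Sel_{\rm div}(A/E)$ onto $\Sel_{\rm div}(A^t/E)$.
\end{proof}

\begin{lemma}\label{l:inj}
The maps $\ell^*:H\to X'_G$ and $\mathrm{cor}^*:X\to X'$ are injective.
\end{lemma}
\begin{proof}
By \eqref{e:small}, it suffices to show that the families $\coker\ell_n$ and $\coker\mathrm{cor}_n$ are small.

The group $\coh^1(K^{(n)},A_{p^\infty})$ maps onto the $p$-primary part of $\coh^1(K^{(n)},A)$. So, by (CT1), $\coker\ell_n$ embeds in the dual of $\varprojlim_k\Sel^{(p^k)}(A^t/K^{(n)})$. By the Kummer sequence, this limit is an extension of the Tate module of $\Sel_{\rm div}(A^t/K^{(n)})$ by $A^t_{p^\infty}(K^{(n)})$. Both are small, by Lemmas \ref{l:div} and \ref{l:res}.

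Modulo the image of $\Sel_{\rm div}(A/K^{(n)})$, which is small, $\coker\mathrm{cor}_n$ is dual by (CT2) to the kernel of
$$\overline{\Sel}(A^t/K^{(n)})\longrightarrow\overline{\Sel}(A^t/K'^{(n)}).$$
This kernel is a quotient of the group of Selmer classes over $K^{(n)}$ whose restriction lies in $\Sel_{\rm div}(A^t/K'^{(n)})$. That group is small by the same two lemmas.
\end{proof}

The module $X'_G$ has finite length, so its $p$-torsion submodule has the same dimension $\dag$ as $X'_G/pX'_G$. By Lemma \ref{l:inj}, this submodule contains a copy of $H$. Hence $\dag\geq\delta$.

Finally, $\Nm_GX'\simeq X$ by \eqref{e:cor} and Lemma \ref{l:inj}. Since $\Nm_G$ lies in the ideal $(p,\tau-1)$, the module $X'/\Nm_GX'$ maps onto $X'_G/pX'_G$. Thus
$$\mu_{L'/K'}=\length X+\length(X'/\Nm_GX')\geq\mu_{L/K}+\dag.$$
Theorem C is proved.\qed

\section{An example}
Corollary A$'$ decides an alternative left open in \cite[\S5.1]{ttt}. Let $K=\F_2(t)$, let $L$ be its constant $\Z_2$-extension, and take
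$$A:Y^2+tXY+Y=X^3,\qquad K'=K(y),\quad y^2-y=t^{-3}.$$
Every $\Gamma_v$ is non-zero, and only the zero $v_0$ of $t$ ramifies in $K'$. By (L), $\delta_v=0$ for $v\neq v_0$. At $v_0$ the reduction is supersingular, with $n_{v_0}=1$ and $\lambda_{v_0}=3$. So $u_{v_0}=b_{v_0}=1$ and $\delta=1$, whereas Theorem A gives only $\delta\in\{1,2\}$.

The computations reported in \cite{ttt} give $\mu_{L/K}=0$ and $\mu_{L'/K'}=2$. Granting these values, Theorem C yields $\dag=m_{L'}=1$. The $p$-part of $X_{L'}$ is therefore $\Lambda/(4)$, and not $(\Lambda/(2))^2$.

\begin{thebibliography}{LLSTT21}

\bibitem[Bra14]{brau} J. Brau, \emph{Selmer groups of elliptic curves in degree $p$ extensions}, arXiv:1401.3304.

\bibitem[GT07]{got07} C. D. Gonz\'alez-Avil\'es and K.-S. Tan, \emph{A generalization of the Cassels--Tate dual exact sequence}, Math. Res. Lett. \textbf{14} (2007), 295--302.

\bibitem[HM99]{hm99} Y. Hachimori and K. Matsuno, \emph{An analogue of Kida's formula for the Selmer groups of elliptic curves}, J. Algebraic Geom. \textbf{8} (1999), 581--601.

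\bibitem[Haz74]{haz74} M. Hazewinkel, \emph{On norm maps for one dimensional formal groups I: the cyclotomic $\Gamma$-extension}, J. Algebra \textbf{32} (1974), 89--108.

\bibitem[Kat24]{kat} T. Kataoka, \emph{Kida's formula via Selmer complexes}, arXiv:2401.07036.

\bibitem[LLSTT21]{lst21} K. F. Lai, I. Longhi, T. Suzuki, K.-S. Tan and F. Trihan, \emph{On the $\mu$-invariants of abelian varieties over function fields of positive characteristic}, Algebra Number Theory \textbf{15} (2021), 863--907.

\bibitem[LLTT18]{lltt18} K. F. Lai, I. Longhi, K.-S. Tan and F. Trihan, \emph{Pontryagin duality for Iwasawa modules and abelian varieties}, Trans. Amer. Math. Soc. \textbf{370} (2018), 1925--1958.

\bibitem[LR78]{lr78} J. Lubin and M. Rosen, \emph{The norm map for ordinary abelian varieties}, J. Algebra \textbf{52} (1978), 236--240.

\bibitem[Maz72]{maz} B. Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

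\bibitem[Mil86]{mil86} J. S. Milne, \emph{Arithmetic Duality Theorems}, Academic Press, 1986.

\bibitem[Ser79]{ser79} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Tan10]{tan10} K.-S. Tan, \emph{A generalized Mazur's theorem and its applications}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4433--4450.

\bibitem[Tan23]{tan21} K.-S. Tan, \emph{The Frobenius twists of elliptic curves over global function fields}, arXiv:2301.00518.

\bibitem[TTT23]{ttt} K.-S. Tan, F. Trihan and K.-W. Tsoi, \emph{The $\mu$-invariant change for abelian varieties over finite $p$-extensions of global fields}, arXiv:2301.09073.

\end{thebibliography}
\end{document}
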